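\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Zero mass Schr\"odinger-Poisson systems]{Planar Schr\"odinger-Poisson systems with zero mass:\\ compactness and the threshold for high energy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all solutions, of any sign and symmetry, of the planar system $-\Delta u=\Phi f(u)$, $-\Delta\Phi=2\pi F(u)$, where $f=F'$ is odd and has critical Trudinger-Moser growth. The relevant quantity is $\Theta(s)=2F(s)\ln F(s)/f(s)-s$. If $\Theta$ increases to infinity, the solutions below any energy level form a compact set up to translations, and there are radial solutions of arbitrarily large energy. If $\Theta$ is bounded, the radial solutions have uniformly bounded energy. In both regimes, a weak de Figueiredo-Miyagaki-Ruf condition yields nonradial solutions of arbitrarily large energy. For $f(s)=\lambda|s|^{p-2}s\,\e^{s^2+|s|^q}$ the threshold is $q=1$. The main tools are a Poho\v zaev inequality adapted to all scales of a cluster of concentration points, and a balance of forces which prevents such clusters from escaping to infinity.
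\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the whole set of solutions of the zero mass Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\begin{cases}-\Delta u=\Phi f(u)&\text{in }\R^2,\\ -\Delta\Phi=2\pi F(u)&\text{in }\R^2,\end{cases}
\end{equation}
where $F(s)=\int_0^sf$ grows like $\e^{\alpha_0s^2}$. With the choice $\Phi=\Phi_u:=\ln\frac1{|\cdot|}\ast F(u)$, the system becomes the logarithmic Choquard equation
\begin{equation}\label{Ch}
-\Delta u=\Phi_u\,f(u)\quad\text{in }\R^2,
\end{equation}
whose energy is
$$\cI(u)=\frac12\int_{\R^2}|\nabla u|^2\dd x-\frac12\int_{\R^2}\Phi_uF(u)\dd x .$$

The variational theory of planar Schr\"odinger-Poisson systems began with Stubbe \cite{St} and Cingolani and Weth \cite{CW}, for quadratic coupling and power nonlinearities. In that setting infinitely many solutions are known \cite{CW,DW}. Couplings of exponential growth were treated by Cassani and Tarsi \cite{CT}, see also \cite{LRTZ}, and the zero mass case with quadratic coupling was studied in \cite{CSTW}. For \eqref{SP} itself, Bernini, Romani and Tarsi \cite{BRT} identified the functional space and found one positive solution. At critical growth these existence proofs work below the first level at which concentration can occur. For related logarithmic equations, the results on infinitely many solutions in \cite{BM} require subcritical growth. This leaves two basic questions on \eqref{Ch}: can solutions concentrate at higher levels, and are there solutions of arbitrarily large energy?

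The local equation $-\Delta u=\lambda u\,\e^{u^2+|u|^q}$ shows that the answers must depend on lower order terms in the exponent. In a disc, Adimurthi and Yadava \cite{AY1,AY2} found radial solutions with any number of nodes when $q>1$, and showed that there is no radial nodal solution when $q\le1$ and $\lambda$ is small. Nodal solutions which blow up as $q\to1^+$ are described in \cite{GN,GMNP}. The blow-up analysis of \cite{Dr,DT} concerns positive solutions and that of \cite{Na} radial ones, while \cite{MTV} constructs sign-changing clusters. Equation \eqref{Ch} brings further difficulties. The coefficient $\Phi_u$ changes sign, it is unbounded, and it varies by an amount of order one along a concentrating profile. Moreover, such a profile may drift to infinity, where $\Phi_u\to-\infty$.

Throughout, $f\in C^1(\R)$ is odd, positive on $(0,\infty)$, and satisfies
\begin{itemize}
\item[$(f_1)$] $f(s)\asymp s^{p-1}$ as $s\to0^+$, for some $p>2$;
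\item[$(f_2)$] $\tau\le F(s)f'(s)/f(s)^2\le C$ for all $s>0$, for some $C,\tau>0$;
\item[$(f_c)$] $f(s)/(sF(s))\to2\alpha_0\in(0,\infty)$ as $s\to+\infty$.
\end{itemize}
The first two conditions are those of \cite{BRT}, and $(f_c)$ is a differentiated form of critical growth. As in \cite{BRT} we work in
$$X:=\{u\,:\,\|u\|<\infty\},\qquad\|u\|:=\|\nabla u\|_2+\Big(\int_{\R^2}\omega|u|^p\dd x\Big)^{1/p},\qquad\omega(x):=\ln(\e+|x|).$$

\begin{Def}
A \emph{solution} of \eqref{Ch} is a function $u\in X\cap L^\infty(\R^2)$ such that $\int\nabla u\cdot\nabla\varphi=\int\Phi_uf(u)\varphi$ for all $\varphi\in X$.
\end{Def}

Our results are expressed through the function
$$\Theta(s):=\frac{2F(s)\ln F(s)}{f(s)}-s .$$
For large $s$, the tangent to the graph of $\sqrt{\ln F}$ at $s$ meets the horizontal axis at $-\Theta(s)$. We distinguish two regimes:
\begin{itemize}
\item[$(\Theta_\infty)$] $\Theta$ is nondecreasing for large $s$ and tends to $+\infty$;
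\item[$(\Theta_b)$] $\Theta$ is bounded for large $s$.
\end{itemize}

\begin{Th}[Compactness]\label{T1}
Assume $(f_1)$, $(f_2)$, $(f_c)$ and $(\Theta_\infty)$. Every sequence of nontrivial solutions of \eqref{Ch} with energy bounded above is bounded in $L^\infty(\R^2)$. After suitable translations, it has a subsequence which converges in $X$ to a nontrivial solution.
\end{Th}

Nothing is assumed here on the sign, the symmetry or the Morse index of the solutions. The next theorem shows that the two regimes behave in opposite ways.

\begin{Th}[The threshold for radial solutions]\label{T2}
Assume $(f_1)$, $(f_2)$ and $(f_c)$.
\begin{itemize}
\item[i)] If $(\Theta_\infty)$ holds, \eqref{Ch} has radial solutions $u_j$ with $\cI(u_j)\to+\infty$.
\item[ii)] If $(\Theta_b)$ holds, there is $C$ such that $\cI(u)\le C$ for every radial solution $u$ of \eqref{Ch}.
\end{itemize}
\end{Th}

High energy solutions survive below this threshold if radial symmetry is given up. For this we use two further conditions:
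\begin{itemize}
\item[$(f_3)$] $F(s)f'(s)/f(s)^2\to1$ as $s\to+\infty$;
\item[$(f_4)$] $\liminf_{s\to+\infty}s^2F(s)\e^{-\alpha_0s^2}>0$.
\end{itemize}

\begin{Th}[Nonradial solutions]\label{T3}
Assume $(f_1)$--$(f_4)$ and $(f_c)$. There is $c>0$ such that, for every large even $\ell$, equation \eqref{Ch} has a solution $u$ which is odd with respect to $\ell$ equally spaced lines through the origin and satisfies $c\ell\le\cI(u)<4\pi\ell/\alpha_0$.
\end{Th}

\begin{Cor}[The model system]\label{Cor}
Let $f(s)=\lambda|s|^{p-2}s\,\e^{s^2+|s|^q}$ with $\lambda>0$, $p>2$ and $0\le q<2$. Then \eqref{SP} has nonradial solutions $(u,\Phi_u)$ of arbitrarily large energy. It has radial ones of arbitrarily large energy if and only if $q>1$. For $q>1$ the conclusion of Theorem \ref{T1} holds.
\end{Cor}

\begin{Rem}
\begin{enumerate}
\item To our knowledge these are the first results on compactness at all levels, and on multiplicity, for \eqref{SP} at critical growth. Under $(f_c)$, condition $(f_4)$ is the corresponding hypothesis of \cite{BRT} with the explicit lower bound required there replaced by $0$.
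\item We deduce Theorem \ref{T2}\,i) from a bound which is uniform along subcritical approximations (Theorem \ref{Tbound}). This is the strategy of Devillanova and Solimini \cite{DS} for the Brezis-Nirenberg problem. By Theorem \ref{T2}\,ii), that bound is false under $(\Theta_b)$. We do not decide whether the conclusion of Theorem \ref{T1}, for one fixed $f$, can fail under $(\Theta_b)$.
\item Dihedral symmetry was used to obtain high energy solutions in \cite{AY1,DW}. The splitting of the kernel comes from \cite{St,CW,CSTW}, and the test function $F(u)/f(u)$ from \cite{CT}.
\end{enumerate}
\end{Rem}

The idea behind Theorem \ref{T1} is as follows. Suppose that a solution concentrates near a finite set, and let $R$ be the distance to that set. We build a vector field whose derivative has traceless part of norm at most one, and whose divergence is about $4\ln(1/R)$. Where the mass of $F(u)$ lies, this divergence is about $2\ln F(u)$. The Poho\v zaev identity for this field bounds $2\int\Phi F\ln F$ by the Dirichlet energy, which is $\int\Phi\,uf(u)$. The difference of these two integrals is $\int\Phi|f|\Theta$, and it turns out to be too large. The argument tolerates errors which are polynomial in the size of $\Phi$. This is enough for far away clusters too, because the logarithmic attraction forces their mass to be exponentially small in the size of $\Phi$.

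\medskip
\noindent\textbf{Overview.} Section \ref{S2} introduces the subcritical truncations and some identities, and Section \ref{S3} the variational setting. The local analysis of concentration is in Section \ref{S4}, and Theorem \ref{T1} is proved in Section \ref{S5}. Section \ref{S6} constructs the high energy solutions. Section \ref{S7} proves the bound for radial solutions, and Section \ref{S8} returns to the model system.

\medskip
\noindent\textbf{Notation.} $B_r(x)$ is the disc of radius $r$ and centre $x$, and $B_r=B_r(0)$. We write $\chi_A$ for a characteristic function, $\ln_+=\max\{\ln,0\}$ and $p'=p/(p-1)$. Integrals without a domain are over $\R^2$, except in Section \ref{S7}. The positive constants $c,C$ may change from line to line. They do not depend on the truncation parameter $k$ unless this is stated. We pass to subsequences without relabelling.

\section{Truncated nonlinearities and preliminaries}\label{S2}

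\subsection{Consequences of the assumptions}
Put $g=\ln F$ on $(0,\infty)$, so that $\Theta=2g/g'-s$. By $(f_c)$ we can fix $s_0\ge2$ such that $\alpha_0s\le g'\le3\alpha_0s$ and $1\le g\le\frac23sg'$ for $s\ge s_0$. Under $(\Theta_\infty)$ we also take $\Theta$ positive and nondecreasing on $[s_0,\infty)$.

For $k\in[s_0,\infty]$ define $g_k$ by
$$g_k=g\ \text{ on }(0,k],\qquad g_k'(s)=g'(k)\sqrt{s/k}\ \text{ for }s\ge k .$$
Set $F_k(s)=\e^{g_k(|s|)}$, $F_k(0)=0$ and $f_k=F_k'$. We denote by $(P_k)$ and $\cI_k$ the equation \eqref{Ch} and its energy with $F_k$ in place of $F$. Thus $(P_\infty)$ is \eqref{Ch}, and a solution of $(P_k)$ with $\|u\|_\infty\le k$ solves \eqref{Ch} with the same energy. The following facts are elementary.

\begin{itemize}
\item[i)] With $\mu_k(s)=\sqrt{s\min\{s,k\}}$, we have for $s\ge s_0$
\begin{equation}\label{growth}
\alpha_0\mu_k\le g_k'\le3\alpha_0\mu_k,\qquad g_k\le\tfrac23sg_k',\qquad F_k+f_k\le C\e^{2\alpha_0s^2}.
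\end{equation}
If $k<\infty$, then $g_k(s)\le C_ks^{3/2}$ for $s\ge s_0$, so $f_k$ is subcritical.
\item[ii)] For $s>k$ we have $F_kf_k'/f_k^2=1+1/(2sg_k')$. Since $(f_2)$ forces $\tau<1$, condition $(f_2)$ holds for $f_k$ almost everywhere, uniformly in $k$. Hence $F_k/f_k$ is Lipschitz with derivative at most $1-\tau$, and $f_k'\ge c|s|^{p-2}$. It follows that
\begin{equation}\label{mono}
c|s|^p\le F_k(s)\le sf_k(s),\qquad(f_k(s)-f_k(t))(s-t)\ge c|s-t|^p .
\end{equation}
\item[iii)] The function $\Theta_k=2g_k/g_k'-s$ satisfies $\Theta_k'=1-g_k/(sg_k')\ge\frac13$ for $s>k$. So under $(\Theta_\infty)$ every $\Theta_k$ is positive and nondecreasing on $[s_0,\infty)$, and
\begin{equation}\label{Thetak}
\inf_k\Theta_k(s)\to+\infty\quad\text{as }s\to+\infty .
\end{equation}
\end{itemize}

\subsection{Integral estimates}
We use Moser's inequality \cite{Mo} in the form
\begin{equation}\label{Moser}
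\int_{\{z\ne0\}}\e^{4\pi z^2}\dd x\le C|\{z\neq0\}|\qquad\text{if }\|\nabla z\|_2\le1\text{ and }|\{z\ne0\}|<\infty .
\end{equation}

\begin{Lem}\label{Lsub}
Let $k<\infty$, $r\ge1$ and $H(s)=F_k(s)^r+|sf_k(s)|^r+|f_k(s)|^{rp'}$. For $u\in X$,
$$\int H(u)\le C\int|u|^p,\qquad\int\omega H(u)\le C'\int\omega|u|^p .$$
Here $C$ depends on $k,r$ and a bound for $\|\nabla u\|_2$, and $C'$ on $k,r$ and a bound for $\|u\|$.
\end{Lem}
\begin{proof}
We have $H(s)\le C|s|^p$ for $|s|\le2$, and $H(s)\le C_\delta\e^{\delta(|s|-1)^2}$ for every $\delta>0$. Applying \eqref{Moser} to a multiple of $(|u|-1)_+$ gives the first inequality. Applying it to a multiple of $\zeta(|u|-1)_+$, with a cut-off $\zeta$, gives $\int_{B_1(x)}H(u)\le C'\int_{B_2(x)}|u|^p$. Multiply by $\omega(x)$ and integrate in $x$ to obtain the second.
\end{proof}

When $k$ and $u$ are understood we write $F$, $f$, $\Phi$ for $F_k(u)$, $f_k(u)$, $\Phi_u$, and we set
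$$T=\int|\nabla u|^2,\qquad M=\int F,\qquad D=\int\Phi F,\qquad\text{so that }2\cI_k(u)=T-D .$$
We split $\Phi=\Phi_2-\Phi_1$, where $\Phi_1=\ln(\e+|\cdot|)\ast F$ and $\Phi_2=\ln(1+\e/|\cdot|)\ast F\ge0$. Since $\ln(\e+a+b)\le\ln(\e+a)+\ln(\e+b)$ for $a,b\ge0$,
\begin{equation}\label{Phi1}
\Phi_1\ge M,\qquad|\Phi_1(x)-\Phi_1(y)|\le M\ln(\e+|x-y|)\le\Phi_1(x)+\Phi_1(y).
\end{equation}
By the H\"older and Hardy-Littlewood-Sobolev inequalities, for $r>1$,
\begin{equation}\label{Phi2}
\Phi_2(x)\le C_r\big(M+\|F\|_{L^r(B_1(x))}\big),\qquad\int\Phi_2|h|\le C\|F\|_{4/3}\|h\|_{4/3}.
\end{equation}
For a solution, Kato's inequality gives $-\Delta|u|\le\Phi|f|\le\Phi_2|f|$. The local maximum principle then yields, for $r>1$,
\begin{equation}\label{locmax}
\sup_{B_1(x)}|u|\le C_r\big(\|u\|_{L^2(B_2(x))}+\|\Phi_2f\|_{L^r(B_2(x))}\big).
\end{equation}
In particular, solutions tend to zero at infinity. They also belong to $W^{2,r}_{\rm loc}$ for all finite $r$.

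\subsection{Identities}
For a vector field $Y$ put $D_0Y=DY-\frac12(\dv Y)\,\mathrm{Id}$.

\begin{Lem}\label{Lid}
Let $u$ solve $(P_k)$. For every globally Lipschitz field $Y$,
\begin{equation}\label{Poh}
\int\big(D_0Y\nabla u\cdot\nabla u+\Phi F\dv Y\big)=\frac12\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}F(u(x))F(u(y))\dd x\dd y .
\end{equation}
Moreover,
\begin{equation}\label{basic}
2\cI_k(u)=\int\frac{F_k(u)f_k'(u)}{f_k(u)^2}|\nabla u|^2\ge\tau T,\qquad M^2=4D\le4T .
\end{equation}
\end{Lem}
\begin{proof}
If $Y$ has compact support, multiply the equation by $Y\cdot\nabla u$, integrate by parts, and symmetrise $\int F\,Y\cdot\nabla\Phi$. For general $Y$, take a cut-off $\zeta$ equal to $1$ near the origin. The fields $\zeta(\cdot/n)Y$ are uniformly Lipschitz, so dominated convergence applies. The choice $Y(x)=x$ gives $M^2=4D$. Testing with $F_k(u)/f_k(u)\in X$ gives $D=\int(F_k/f_k)'(u)|\nabla u|^2\le(1-\tau)T$, and the remaining claims follow.
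\end{proof}

Thus an upper bound on the energy of a solution bounds $T$, $M$ and $\|u\|_p$, uniformly in $k$.

\section{The variational framework}\label{S3}

In this section $k<\infty$ is fixed. Constants may depend on it, except in Lemma \ref{Lbarrier}.

\begin{Lem}\label{Lreg}
The functional $\cI_k$ is of class $C^1$ on $X$, and its critical points are solutions of $(P_k)$.
\end{Lem}
\begin{proof}
By \eqref{Phi1} and \eqref{Phi2}, the bilinear form with kernel $\ln\frac1{|x-y|}$ is bounded on $L^1(\omega\dd x)\cap L^{4/3}$. Let $u_n\to u$ in $X$ and $r\ge1$. By Lemma \ref{Lsub} with exponent $2r$, the set $\{|u_n|>K\}$ contributes uniformly little to $\int\omega|f_k(u_n)|^{rp'}$ when $K$ is large. Off this set the integrand is at most $C_K\omega|u_n|^p$. Hence $f_k(u_n)\to f_k(u)$ in $L^{rp'}(\omega\dd x)$. Since $X\hookrightarrow L^{4p/3}$, H\"older's inequality shows that $u\mapsto F_k(u)$ is $C^1$ from $X$ to $L^1(\omega\dd x)\cap L^{4/3}$. Critical points are bounded by Lemma \ref{Lsub}, \eqref{Phi2} and \eqref{locmax}.
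\end{proof}

\begin{Lem}\label{Lconv}
If $\{u_n\}$ is bounded in $X$, $\cI_k'(u_n)\to0$ and $M(u_n)\ge c>0$, then a subsequence converges in $X$.
\end{Lem}
\begin{proof}
We may assume that $u_n\rightharpoonup u$ in $X$, and that $u_n\to u$ a.e. and in $L^p$, because $\omega\to\infty$ at infinity. By Lemma \ref{Lsub}, the potentials $\Phi_2$ of $u_n$ are bounded in $L^\infty$ and $f_k(u_n)$ is bounded in $L^{p'}$. So $\int\Phi_2f_k(u_n)(u_n-u)\to0$.

Also $\Phi_1(0)=\int\omega F\le C$, and \eqref{Phi1} gives $c\,\omega\le\Phi_1\le C\omega$. Since $|u_n-u|\rightharpoonup0$ in $L^p(\omega\dd x)$, we get $\int\Phi_1f_k(u)(u_n-u)\to0$. By \eqref{mono},
$$o(1)=\cI_k'(u_n)[u_n-u]\ge\|\nabla(u_n-u)\|_2^2+c\int\omega|u_n-u|^p+o(1).\qedhere$$
\end{proof}

Let $X_{\rm rad}$ be the subspace of radial functions. For even $\ell$, let $X_\ell$ be the subspace of functions which are odd with respect to each line $\R\,\e^{ij\pi/\ell}$, $j\in\mathbb Z$. Each of these is the fixed space of a compact group of linear isometries preserving $\cI_k$. By averaging, the derivative of the restriction of $\cI_k$ has the same norm as $\cI_k'$. In both spaces $u(-x)=u(x)$.

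\begin{Lem}\label{LCer}
On $X_{\rm rad}$ and on $X_\ell$, the functional $\cI_k$ satisfies the Cerami condition at every positive level.
\end{Lem}
\begin{proof}
Let $\cI_k(u_n)\to c>0$ and $(1+\|u_n\|)\|\cI_k'(u_n)\|\to0$. Testing with $F_k(u_n)/f_k(u_n)$ gives $D=\int(F_k/f_k)'(u_n)|\nabla u_n|^2+o(1)$, so $T$ and $|D|$ are bounded. By \eqref{Phi1}, \eqref{Phi2} and Lemma \ref{Lsub},
$$M^2\le\int\Phi_1F=\int\Phi_2F-D\le CM^{3/2}+C .$$
So $M$ and $\int\Phi_1F$ are bounded.

If $M\to0$, then $T\le\int\Phi_2u_nf+o(1)\le CM^{3/2}+o(1)\to0$. Hence $D\to0$ and $c=0$, a contradiction. So $M$ stays away from $0$. As $\Phi_1$ is even, \eqref{Phi1} gives $\Phi_1\ge\frac12M\omega$. Therefore $\int\omega F\le C$, the sequence is bounded in $X$, and Lemma \ref{Lconv} applies.
\end{proof}

\begin{Lem}\label{Lbarrier}
Let $\eps_0=2\pi/(3\alpha_0)$. There is $C_0$, independent of $k$, with the following property. If $u$ is a finite sum of functions $u_i\in X$ with $u_iu_j=0$ for $i\ne j$ and $\|\nabla u_i\|_2^2\le\eps_0$, then $\cI_k(u)\ge\frac12T-C_0$.
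\end{Lem}
\begin{proof}
By \eqref{growth}, $F_k(s)^{4/3}\le C\e^{6\alpha_0(|s|-1)^2}$. Applying \eqref{Moser} to a multiple of $(|u_i|-1)_+$ gives $\int F_k(u_i)^{4/3}\le C\int|u_i|^p$. Summing over $i$, we get $\int F^{4/3}\le CM$. Hence $D\le CM^{3/2}-M^2\le 2C_0$.
\end{proof}

\section{Analysis of concentrating sequences}\label{S4}

\subsection{A vector field adapted to a cluster}

\begin{Lem}\label{LY}
Let $S\subset\R^2$ consist of $N\ge1$ points, let $R=\dist(\cdot,S)$ and let $0<\eps<1$. There is a field $Y$, supported in $\{R\le\eps\}$ and in $W^{1,r}$ for all finite $r$, such that
\begin{gather*}
|D_0Y\,\zeta\cdot\zeta|\le|\zeta|^2\ \text{ for all }\zeta\in\R^2,\qquad\big|\dv Y-4\ln_+(\eps/R)\big|\le CN^2,\\
|Y|\le CN^3\eps,\qquad|Y(x)-Y(y)|\le CN^3|x-y|\Big(1+\ln_+\frac1{|x-y|}\Big).
\end{gather*}
The constant $C$ is absolute.
\end{Lem}
\begin{proof}
Remove from $(0,\eps)$ the intervals $[|x-y|/4,4|x-y|]$, for $x\ne y$ in $S$. The removed set has $\dd t/t$-measure at most $N^2\ln16$. What remains is a union of at most $N^2$ disjoint open intervals $J=(a_J,b_J)$.

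For each $J$, two points of $S$ are at distance either at most $a_J/4$ or at least $4b_J$. The first alternative is therefore an equivalence relation. Let $S_J$ contain one point of each class.

The annuli $A_{J,z}=\{a_J<|x-z|<b_J\}$, $z\in S_J$, are pairwise disjoint. For fixed $J$ this is clear. If $J'$ lies below $J$, then $b_{J'}\le a_J/16$, while $\frac34a_J\le R<b_J$ on $A_{J,z}$ and $R<b_{J'}$ on $A_{J',z'}$. Define
$$Y(x)=\sum_J\sum_{z\in S_J}\lambda_J(|x-z|)\,(x-z),\qquad\lambda_J(r)=2\int_{J\cap(r,\infty)}\frac{\dd t}t .$$
With $\nu=(x-z)/|x-z|$, each summand has derivative $\lambda_J\mathrm{Id}-2\chi_{A_{J,z}}\nu\otimes\nu$. Its traceless part is $\chi_{A_{J,z}}(\mathrm{Id}-2\nu\otimes\nu)$. Since the annuli are disjoint, the first inequality follows.

For $t\in J$, the number of $z\in S_J$ with $|x-z|<t$ is at most $1$. It equals $0$ if $t\le R(x)$ and $1$ if $t>2R(x)$. Thus $\sum_{J,z}\lambda_J(|x-z|)=2\ln_+(\eps/R(x))+O(N^2)$, which gives the second inequality.

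Finally, there are at most $N^3$ summands. Each is bounded by $\eps$ and has derivative bounded by $2+2\ln_+(1/|x-z|)$. Integrating along segments gives the last inequality.
\end{proof}

\subsection{Concentration with small mass is impossible}

\begin{Prop}\label{Pgap}
Assume $(\Theta_\infty)$. Let $u_n$ solve $(P_{k_n})$, where $k_n\in[s_0,\infty]$, with energy bounded above. Suppose that, for some $\varrho\ge2$,
$$|u_n|\le1\quad\text{on }\{\varrho-1\le|x|\le\varrho+1\}.$$
Put $B=B_\varrho$ and $\Lambda_n=2+\int\omega F_{k_n}(u_n)$.
\begin{itemize}
\item[(a)] We have $\int_Bu_nf_{k_n}(u_n)\le C\Lambda_n$, and the potentials $\Phi_1,\Phi_2$ of $u_n$ are at most $C\Lambda_n$ in $B$.
\item[(b)] Let $L\ge s_0$ and $\fm_n=\int_{B\cap\{|u_n|>L\}}F_{k_n}(u_n)$. If $\Lambda_n^j\fm_n\to0$ for every $j\ge0$, then $|u_n|\le L+1$ in $B$ for large $n$.
\end{itemize}
\end{Prop}

We drop the index $n$ in the proof. A Lipschitz function of $u$ which vanishes for $|u|\le1$, restricted to $B$, is an admissible test function.

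\begin{proof}[Proof of (a)]
Since $\Lambda=2+\Phi_1(0)$, \eqref{Phi1} gives $\Phi_1\le C\Lambda$ in $B$. Testing with $\sgn(u)(|u|-1)_+\chi_B$, we obtain
$$\int_B\Phi_2|f|(|u|-1)_+\le T+C\Lambda\int_Buf .$$
Let $\psi=\big(\sqrt{|u|\mu_k(|u|)}-s_0\big)_+\in H^1_0(B)$. Then $|\nabla\psi|\le|\nabla u|$, and by \eqref{growth}
$$\psi^2F\le C|f|(|u|-1)_+,\qquad uf\le C\psi^2F+C .$$
The Green function $G$ of $B$ satisfies $\int_BG(\cdot,y)F(u(y))\dd y\le C(\Phi_2+M)$. We use the duality of $H_0^1(B)$ and $H^{-1}(B)$, and then $2\psi(x)\psi(y)\le\psi(x)^2+\psi(y)^2$. For $Q=\int_B\psi^2F$ this gives
$$Q^2\le T\iint_{B\times B}G(x,y)\,(\psi F)(x)\,(\psi F)(y)\dd x\dd y\le C\int_B\psi^2F\,(\Phi_2+M)\le C\Lambda(1+Q).$$
So $Q\le C\Lambda$ and $\int_Buf\le C\Lambda$. By \eqref{growth}, also $\int_BF\ln_+F\le C\Lambda$. Young's inequality $F\ln_+\frac1r\le F\ln_+F+\frac1r$ now gives $\Phi_2\le C\Lambda$ in $B$.
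\end{proof}

\begin{proof}[Proof of (b)]
Constants may now depend on $L$. Put $L_1=L+1$, and suppose that $E=B\cap\{|u|>L_1\}$ is nonempty along a subsequence. Let
$$\eps=\int_E|f|>0 .$$
The Cauchy-Schwarz inequality gives $\eps^2\le\int_Euf\cdot\int_Ef/u\le C\Lambda\fm$. Hence $\Lambda^j\eps\to0$ for every $j$. We call a quantity \emph{negligible} if it is $O(\Lambda^j\eps^{1+\theta})$ for some fixed $j,\theta>0$.

\smallskip
\noindent\textbf{Step 1.} \emph{For large $n$, $|E|\le\exp(-\eps^{-1/2})$.}

By Kato's inequality, $(|u|-L)_+\le z_1+z_2$ in $B$, where $z_1$ and $z_2$ are the Green potentials of $|\Phi f|\chi_{\{L<|u|\le L_1\}}$ and $|\Phi f|\chi_E$. Since $\|z_1\|_\infty\le C\Lambda\fm^{1/2}\to0$, we have $z_2>\frac12$ on $E$. The inequality of Brezis and Merle \cite[Theorem 1]{BrM} says that $\int_B\exp(2\pi z_2/\|\Delta z_2\|_1)\le C$. As $\|\Delta z_2\|_1\le C\Lambda\eps$, we get $|E|\le C\e^{-c/(\Lambda\eps)}$, and the claim follows. In particular every positive power of $|E|$ is negligible.

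\smallskip
\noindent\textbf{Step 2.} \emph{The flux through the level sets.}

For $s\ge L_1$ let $\kappa(s)=\int_{B\cap\{|u|>s\}}\Phi|f|$, and put $\kappa_0=\kappa(L_1)$. If $\beta$ is locally Lipschitz and vanishes on $[0,L_1]$, testing with $\sgn(u)\beta(|u|)\chi_B$ gives
\begin{equation}\label{flux}
\int_E\beta'(|u|)|\nabla u|^2=\int_E\Phi|f|\beta(|u|)=\int_{L_1}^\infty\beta'(s)\kappa(s)\dd s .
\end{equation}
Hence $0\le\kappa\le C\Lambda\eps$ a.e., although $\Phi$ may change sign in $E$.

Suppose that $\int_{L_1}^a\kappa\le\pi/\alpha_0$ for some $a>L_1$. By \eqref{flux}, the function $z=\min\{(|u|-L_1)_+,a-L_1\}\chi_B$ has $\|\nabla z\|_2^2\le\pi/\alpha_0$. Where $L_1<|u|\le a$ we have $|f|\le C\e^{4\alpha_0z^2}$, so \eqref{Moser} yields
\begin{equation}\label{low}
\int_{E\cap\{|u|\le a\}}|f|\le C|E| .
\end{equation}
By Step 1 this cannot hold for every $a$. We may therefore fix $a$ with $\int_{L_1}^a\kappa=\pi/\alpha_0$.

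Then $a\ge c/(\Lambda\eps)\to\infty$. By \eqref{low}, $\kappa=\kappa_0+O(\Lambda|E|)$ on $[L_1,a]$. By \eqref{low} and (a), $\eps/2\le\int_{E\cap\{|u|>a\}}|f|\le C\Lambda/a$, so $a\le C\Lambda/\eps$. Since $\pi/\alpha_0\le a(\kappa_0+C\Lambda|E|)$, we conclude that
\begin{equation}\label{kappa0}
\kappa_0\ge c\eps/\Lambda,\qquad\kappa=(1+o(1))\kappa_0\ \text{ on }[L_1,a].
\end{equation}
Thus negligible quantities are $o(\kappa_0)$. Since $\Theta_k$ is positive and nondecreasing,
\begin{equation}\label{lower}
\int_E\Phi|f|\,\Theta_k(|u|)=\Theta_k(L_1)\kappa_0+\int_{L_1}^\infty\Theta_k'\,\kappa\dd s\ge\tfrac12\Theta_k(a)\kappa_0 .
\end{equation}
Finally, $F\ln|u|\le C|f||u|^{-1/3}$ on $E$ by \eqref{growth}. Together with \eqref{low}, this shows that
\begin{equation}\label{negl}
\int_EF\le C\int_EF\ln|u|\le C|E|+Ca^{-1/3}\eps\quad\text{is negligible.}
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{There is $S\subset\overline E$ with $N\le C\Lambda^2$ points such that $R=\dist(\cdot,S)$ satisfies}
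\begin{equation}\label{pointwise}
R\le2\quad\text{\emph{and}}\quad R^2F\le C\quad\text{\emph{in }}E.
\end{equation}
This is a variant of the pointwise estimates of \cite{Dr}, proved by a standard point-picking argument. Let $\nu$ be the measure $uf\chi_E\dd x$, and let $U=\max\{|u|\chi_B,L_1\}$. Then $-\Delta U\le C\Lambda f_k(U)$ in $\R^2$. We claim that, with $\eta=c/\Lambda$ for a small $c$,
\begin{equation}\label{epsreg}
r\le1\ \text{ and }\ \nu(B_r(x))\le\eta\quad\Longrightarrow\quad r^2F_k(U(x))\le C .
\end{equation}
Put $\Pi=\mu_k^2F_k$, and let $y_0$ maximise $(r-|y-x|)^2\,\Pi(U(y))$ on $\overline{B_r(x)}$. Write $b=U(y_0)$ and $2r_0=r-|y_0-x|$. Then $r^2\Pi(U(x))\le4r_0^2\Pi(b)$. So we are done if $\Lambda r_0^2\Pi(b)\le1$, or if $b$ is below a large fixed constant.

Otherwise $\delta=(\Lambda\Pi(b))^{-1/2}<r_0$, and $\Pi(U)\le4\Pi(b)$ on $B_\delta(y_0)$. On this disc, \eqref{growth} gives
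$$U\le b+C/\mu_k(b),\qquad-\Delta U\le C\Lambda\Pi(b)/\mu_k(b).$$
By the mean value inequality, the average of $U$ on $B_\delta(y_0)$ is at least $b-C/\mu_k(b)$. By Chebyshev's inequality, $U\ge b-C/\mu_k(b)\ge b/2>L_1$ on half of the disc. That half lies in $E$, and $uf\ge c\Pi(b)$ there. Hence $\nu(B_r(x))\ge c'/\Lambda$. This is excluded if $\eta$ is small, which proves \eqref{epsreg}.

The function $r(x)=\sup\{r\le1:\nu(B_r(x))\le\eta\}$ is positive and continuous. Choose $x_1,x_2,\dots\in\overline E$ successively, with $x_i$ minimising $r$ among the points $x$ such that $|x-x_j|\ge r(x)+r(x_j)$ for all $j<i$. The discs $B_{r(x_i)}(x_i)$ are disjoint, and each has radius $1$ or $\nu$-measure $\eta$. By (a), the process stops after $N\le C\Lambda^2$ steps. Let $S$ be the set of chosen points.

Given $x\in E$, let $i$ be the first index with $|x-x_i|<r(x)+r(x_i)$. Then $r(x_i)\le r(x)$, so $R(x)\le2r(x)$. Now \eqref{pointwise} follows from \eqref{epsreg}.

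\smallskip
\noindent\textbf{Step 4.} \emph{The quantity $\int_EF\,|\ln(R^2F)|$ is negligible.}

For the positive part of the logarithm, use \eqref{pointwise} and \eqref{negl}. For the negative part, put $t=\ln(2\e/R)\ge1$ and $W=R^{-2}t^{-4}$. Since $F\ln(W/F)\le W$,
$$F\ln_+\frac1{R^2F}\le W+4F\ln t .$$
Where $F\ge1/R$ we have $t\le Cu^2$, so $F\ln t\le CF\ln|u|$. Elsewhere $F\ln t\le CW$. By \eqref{negl} it remains to estimate $\int_EW$. With $r=|E|^{1/4}$, Step 1 gives
$$\int_EW\le CN\big(\ln\tfrac1r\big)^{-3}+r^{-2}|E|\le CN\eps^{3/2}.$$

\smallskip
\noindent\textbf{Step 5.} \emph{Removing the regular part.}

Let $w\in H_0^1(B)$ solve $-\Delta w=\Phi f\chi_E$, and let $v=u-w$. Then $|\Delta v|\le C\Lambda$ in $B$ and $|v|\le1$ on $\partial B$. So $|\nabla v|\le C\Lambda$ in $B_{\varrho-1/2}$. Also $\|w\|_1\le C\Lambda\eps$.

Average $v=u-w$ over a disc of radius $\eps^{1/4}$ centred at a point of $E$. By Step 1 and the two bounds just obtained, $|v|\le L_1+o(1)$ on $E$. We stress that this bound does not involve $\Lambda$.

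Now test the equation with $\beta(|u|)v\chi_B$, where $\beta(s)=\min\{(s-L_1)_+,1\}$. By \eqref{flux} and \eqref{kappa0},
$$\Big|\int_E\Phi f\beta(|u|)v\Big|\le C\int_{L_1}^{L_1+1}\kappa\dd s+C\Lambda\|\nabla u\|_2|E|^{1/2}\le C\kappa_0 .$$
Replacing $\beta(|u|)$ by $1$ changes the left side by $O(\Lambda|E|)$. Therefore
\begin{equation}\label{energyw}
\int_B|\nabla w|^2=\int_E\Phi f\,(u-v)\le\int_E\Phi\,uf+C\kappa_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 6.} \emph{The Poho\v zaev inequality.}

Let $Y$ be the field of Lemma \ref{LY} for $S$ and $\eps$. It is supported in $B_{\varrho-1/2}$. Multiplying the equation of $w$ by $Y\cdot\nabla w$, we get
$$\int_E\Phi f\,Y\cdot\nabla w=\int_BD_0Y\nabla w\cdot\nabla w\ge-\int_B|\nabla w|^2 .$$
On the left we may replace $w$ by $u$, with the negligible error $O(\Lambda^2N^3\eps^2)$. Put $\widehat F=(F-F_k(L_1))\chi_E$, so that $\nabla\widehat F=f\chi_E\nabla u$. Integrating by parts,
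\begin{equation}\label{Pineq}
\int\Phi\widehat F\dv Y+\int\widehat F\,Y\cdot\nabla\Phi\le\int_B|\nabla w|^2+o(\kappa_0).
\end{equation}

The function $F-\widehat F$ is bounded in $B_{\varrho+1}$ and has integral at most $M$. So $\nabla\Phi=\nabla(\ln\frac1{|\cdot|}\ast\widehat F)+O(1)$ in $E$. Symmetrising and using the log-Lipschitz bound for $Y$,
$$\Big|\int\widehat F\,Y\cdot\nabla\Phi\Big|\le CN^3\int\widehat F\,(1+\Phi_2)\le CN^3\Lambda\int_EF,$$
which is negligible by \eqref{negl}.

In the first term of \eqref{Pineq} we may replace $\widehat F$ by $F\chi_E$, because $\int_E|\dv Y|\le CN^2|E|^{1/2}$. On $E$ we have
$$|\dv Y-2\ln F|\le CN^2+4\ln(1/\eps)+2|\ln(R^2F)| .$$
By \eqref{negl} and Step 4, the first term therefore equals $2\int_E\Phi F\ln F+o(\kappa_0)$. Combining \eqref{energyw} and \eqref{Pineq},
$$\int_E\Phi|f|\,\Theta_k(|u|)=\int_E\Phi\,(2F\ln F-uf)\le C\kappa_0 .$$
By \eqref{lower}, $\Theta_k(a)\le C$. This contradicts \eqref{Thetak}, since $a\to\infty$.
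\end{proof}

\section{Compactness: Proof of Theorem \ref{T1}}\label{S5}

\begin{Th}\label{Tbound}
Assume $(f_1)$, $(f_2)$, $(f_c)$ and $(\Theta_\infty)$. For every $\mathcal E$ there is $C(\mathcal E)$ such that $\|u\|_\infty\le C(\mathcal E)$ whenever $k\in[s_0,\infty]$ and $u$ solves $(P_k)$ with $\cI_k(u)\le\mathcal E$.
\end{Th}
\begin{proof}
Suppose that $u_n$ solves $(P_{k_n})$ with energy at most $\mathcal E$, and that $\|u_n\|_\infty\to\infty$. We mostly omit the index $n$. The set $Z=\{|u|\ge s_0+2\}$ is compact and nonempty.

\smallskip
\noindent\textbf{Step 1.} \emph{The set $\{|u|>1\}$ is covered by a bounded number $N_0$ of discs of radius $6$.}

Suppose that $\int_{B_3(x)}(|\nabla u|^2+|u|^p)$ is small. Then so is $\|u\|_{H^1(B_3(x))}$. Since $F+|f|\le C|u|\e^{2\alpha_0u^2}$, the Trudinger-Moser inequality shows that $F$ and $f$ are small in $L^2(B_3(x))$. By \eqref{Phi2} and \eqref{locmax}, $|u(x)|\le1$. As $T$ and $\|u\|_p$ are bounded, a maximal $6$-separated subset of $\{|u|>1\}$ has bounded cardinality. This proves the claim.

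Consequently there is $\varrho_0$ with the following property. For every $z\in\R^2$ there is an integer $\varrho\in[2,\varrho_0]$ such that $|u|\le1$ on $\{\varrho-1\le|x-z|\le\varrho+1\}$. So, along a subsequence, Proposition \ref{Pgap} applies around any sequence of points $z_n$, with $\Lambda_n=2+\Phi_1(z_n)$.

\smallskip
\noindent\textbf{Step 2.} \emph{The numbers $A=\max_Z\Phi_1$ are bounded.}

Suppose that $A\to\infty$. By \eqref{Phi2}, there is a constant $C_*$ such that
$$\Phi(x)\le-1\quad\text{if }\dist(x,Z)\ge1\text{ and }\Phi_1(x)\ge C_* .$$
If $\Phi\le-1$ on $B_r(x)$, then $\Delta|u|\ge c|u|^{p-1}$ there, and the Keller-Osserman estimate \cite{Os} gives
\begin{equation}\label{KO}
|u(x)|\le Cr^{-\gamma},\qquad\gamma=\frac2{p-2}.
\end{equation}
We choose the origin according to two cases, and then set $d=\max_{x\in Z}|x|$. By \eqref{Phi1}, $A\le\Phi_1(0)+M\ln(\e+d)$.

\emph{Case I: $\inf\Phi_1<C_*$.} Take the origin so that $\Phi_1(0)<C_*$. Then $M\ln(\e+d)\to\infty$, and so $d\to\infty$. By \eqref{Phi1}, $\Phi_1\ge C_*$ for $|x|\ge d/8$. Moreover $\int_{|x|>d/2}F\le C_*/\ln(d/2)=o(M)$, so $\int_{B_{d/2}}F\ge M/2\ge1/\ln d$.

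\emph{Case II: $\Phi_1\ge C_*$ everywhere.} Take the origin in $Z$. By \eqref{KO}, $F\le C|x|^{-p\gamma}$ for $|x|\ge2d+2$, where $p\gamma>2$. Hence $\Phi_1(0)\le C\ln(\e+d)$, and again $d\to\infty$.

In both cases
\begin{equation}\label{far}
A\le C\ln d,\qquad\Phi\le-1\ \text{ on }\{|x|\ge d/8,\ \dist(x,Z)\ge1\}.
\end{equation}
For large $n$ and all $z\in Z$, we have $\int_{B_{\varrho_0}(z)}F\ge d^{-\gamma/2}$. Indeed, otherwise Proposition \ref{Pgap}(b) would apply along a subsequence, with $L=s_0$ and $\Lambda_n\le C\ln d$. It would give $|u(z)|\le s_0+1$, which is false. After a rotation, $z_*=(d,0)\in Z$, and in both cases
\begin{equation}\label{masses}
\int_{B_{\varrho_0}(z_*)}F\ge d^{-\gamma/2},\qquad\int_{B_{d/2}}F\ge d^{-\gamma/2}.
\end{equation}

By Step 1 there are $\theta=\theta(N_0)\in(0,\frac14)$ and an interval $J\subset(\frac58d,\frac78d)$ of length $\theta d$ such that the strip $\Sigma=J\times\R$ is at distance at least $\theta d$ from $Z$. Take a cut-off $\zeta$ with $|\nabla\zeta|\le C/d$ such that
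$$\zeta=1\ \text{ on }\{|x|\ge d/2,\ \dist(x,Z)\ge\theta d\},\qquad\zeta=0\ \text{ on }B_{d/4}\cup\{\dist(x,Z)\le\theta d/2\}.$$
Its gradient is supported in $B_{2d}$. On the support of $\zeta$ we have $\Phi<0$ and $|u|\le Cd^{-\gamma}$, by \eqref{far} and \eqref{KO}. Testing with $\zeta^2u$ gives
$$\int_\Sigma|\nabla u|^2\le4\int u^2|\nabla\zeta|^2\le Cd^{-2\gamma}.$$

Now use \eqref{Poh} with $Y(x)=(h(x_1),0)$, where $h$ increases linearly from $0$ to $1$ across $J$ and is constant on either side. Since $\Phi<0$ in $\Sigma$, the left side is at most $Cd^{-1-2\gamma}$. The integrand on the right is nonnegative. Restricting it to the two discs in \eqref{masses}, we see that the right side is at least $cd^{-1-\gamma}$. This is a contradiction for large $d$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

Translate so that $|u_n(0)|\to\infty$, and let $B$ be the disc provided by Step 1. By Step 2, $\Lambda_n$ is bounded. By Proposition \ref{Pgap}(a), the potentials $\Phi$ are uniformly bounded in $B$, and $f_{k_n}(u_n)$ is uniformly integrable in $B$.

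Let $u_n\rightharpoonup u$ in $H^1(B)$ and a.e. Passing to the limit with the help of \eqref{growth}, we find $|\Delta u|\le C\e^{2\alpha_0u^2}\in L^2(B)$. As $|u|\le1$ near $\partial B$, the function $u$ is bounded. Take $L=s_0+\|u\|_{L^\infty(B)}$. Then $|B\cap\{|u_n|>L\}|\to0$, and so $\fm_n\to0$ by uniform integrability. Proposition \ref{Pgap}(b) gives $|u_n(0)|\le L+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{Tbound}, the given solutions are bounded in $L^\infty$. So they are critical points of $\cI_k$ for one fixed finite $k>\sup_n\|u_n\|_\infty$. By \eqref{Phi2}, the Gagliardo-Nirenberg inequality and \eqref{basic},
$$T\le\int\Phi_2\,uf\le C\|u\|_{4p/3}^{2p}\le CM^{3/2}T^{p/4}\le CT^{(3+p)/4}.$$
Hence $T\ge c$, and then $M\ge c$. Since $\int\Phi_1F=\int\Phi_2F-D\le C$, there is a point where $\Phi_1\le C$. Translating it to the origin, we have $\int\omega F\le C$, so the sequence is bounded in $X$. Lemma \ref{Lconv} gives a convergent subsequence. Its limit is a nontrivial critical point of $\cI_k$ bounded by $k$, hence a solution of \eqref{Ch}.
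\end{proof}

\section{High energy solutions: Proof of Theorems \ref{T2}\,\textup{i)} and \ref{T3}}\label{S6}

By Lemma \ref{LCer} and the deformation lemma under the Cerami condition \cite[Theorem 1.3]{BBF}, which provides odd deformations for even functionals, the minimax levels below are critical values of $\cI_k$ whenever they are positive.

\subsection{Radial solutions}
Let $V_j$ be a $j$-dimensional space of radial functions in $C_c^\infty(B_{1/4})$. On $V_j$ we have $D\ge M^2\ln2\ge c\|u\|_p^{2p}$, uniformly in $k$. So there is a closed ball $\mathcal B_j\subset V_j$, centred at $0$ and independent of $k$, on whose boundary $\cI_k\le0$ and $T>j\eps_0$. Let $\Gamma_j$ be the set of odd continuous maps $\gamma:\mathcal B_j\to X_{\rm rad}$ which equal the identity on $\partial\mathcal B_j$. For $k<\infty$ put
$$c_j(k)=\inf_{\gamma\in\Gamma_j}\max_{\mathcal B_j}\cI_k\circ\gamma\ \le\ \mathcal E_j:=\max_{\mathcal B_j}\tfrac12T .$$

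We bound $c_j(k)$ from below. For radial $u$ with $T(u)=j\eps_0$, and for $1\le i<j$, choose $r_i$ such that $\int_{B_{r_i}}|\nabla u|^2=i\eps_0$, and put $\pi_i(u)=u(r_i)$. This value does not depend on the choice, since $u$ is constant between two admissible radii.

The map $\pi_i$ is odd. It is also continuous. Indeed, if $u_n\to u$, then the radii of $u_n$ accumulate only at admissible radii of $u$, and $u_n\to u$ locally uniformly off the origin.

Let $\gamma\in\Gamma_j$. The set $\{T\circ\gamma<j\eps_0\}$ is a bounded, open, symmetric neighbourhood of $0$ in $V_j$. By the Borsuk-Ulam theorem applied on its boundary, the image of $\gamma$ contains some $u$ with $T(u)=j\eps_0$ and $\pi_1(u)=\dots=\pi_{j-1}(u)=0$. Cutting $u$ at the radii $r_i$ and using Lemma \ref{Lbarrier}, we obtain
$$c_j(k)\ge\tfrac12j\eps_0-C_0 .$$
For large $j$ this is a positive critical value. Choose a finite $k>C(\mathcal E_j)$. By Theorem \ref{Tbound}, the corresponding critical point solves \eqref{Ch}, and its energy is $c_j(k)$. This proves Theorem \ref{T2}\,i). \qed

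\subsection{Nonradial solutions}
Fix an even $\ell$. For $\varrho>0$ consider the Moser function
$$\frac1{\sqrt{2\pi\ln n}}\min\Big\{\ln n,\ \ln_+\frac\varrho{|x-x_0|}\Big\},$$
where $B_\varrho(x_0)$ lies in one of the $2\ell$ sectors. Extend it by odd reflections to $w_n\in X_\ell$. Then $T(w_n)=2\ell$. Put $t_*=(8\pi/\alpha_0)^{1/2}$.

\begin{Lem}\label{Llevel}
For suitable $\varrho$ and $n$, we have $\cI(t_*w_n)<0$ and $\bar c:=\max_{0\le t\le t_*}\cI(tw_n)<4\pi\ell/\alpha_0$.
\end{Lem}
\begin{proof}
Let $R\ge\e$ be a bound, independent of $n$, for the diameter of the support of $w_n$. Fix $\delta$ with $\ln(1/\delta)\ge8\ell\ln R$. Denote by $M_0$, $M_1$, $M_2$ the integrals of $F(tw_n)$ over $B_{\varrho/n}(x_0)$, over $B_{\delta\varrho}(x_0)$, and over $B_\varrho(x_0)\setminus B_{\delta\varrho}(x_0)$. By $(f_1)$, $M_2\le C(\ln n)^{-p/2}$.

Write $\ln\frac1{|x-y|}=\ln\frac R{|x-y|}-\ln R$, where the first kernel is nonnegative on the support. For $n\ge1/\delta$,
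$$D\ge\ell M_0^2\ln n+\ell M_1^2\ln\tfrac1\delta-8\ell^2(M_1^2+M_2^2)\ln R\ge\ell M_0^2\ln n-C(\ln n)^{-p}.$$
For $t^2\le2\pi/\alpha_0$ this gives $\cI(tw_n)\le2\pi\ell/\alpha_0+o(1)$. For larger $t\le t_*$, write $t^2=\frac{4\pi}{\alpha_0}(1+\frac y{\ln n})$. By $(f_4)$, $M_0\ge c\varrho^2\e^{2y}/\ln n$, with $c$ independent of $\varrho$. Hence
$$\cI(tw_n)\le\frac{4\pi\ell}{\alpha_0}+\frac\ell{\ln n}\Big(\frac{4\pi}{\alpha_0}y-c\varrho^4\e^{4y}\Big)+C(\ln n)^{-p}.$$
Choose $\varrho$ so large that the bracket is at most $-1$ for all real $y$, and then choose $n$ large. Since $t=t_*$ corresponds to $y=\ln n$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For finite $k>\|t_*w_n\|_\infty$, let $c(k)\le\bar c$ be the mountain pass level of $\cI_k$ among paths in $X_\ell$ from $0$ to $t_*w_n$. Each such path meets $\{T=2\ell\eps_0\}$, where every sector has Dirichlet energy $\eps_0$. By Lemma \ref{Lbarrier}, $c(k)\ge\ell\eps_0-C_0$. So for large $\ell$ there is a solution $u\in X_\ell$ of $(P_k)$ at level $c(k)$. It remains to bound $\|u\|_\infty$ independently of $k$.

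Following \cite{CT,BRT}, put $G_k(s)=\int_0^s(F_kf_k'/f_k^2)^{1/2}$. By \eqref{basic}, the Dirichlet energy of $G_k(|u|)$ in each sector is at most $\bar c/\ell<4\pi/\alpha_0$. By $(f_3)$ and $(f_c)$, for every $\delta>0$ and all large $k$,
$$G_k(s)\ge(1-\delta)s-C_\delta,\qquad F_k(s)+f_k(s)\le C_\delta\e^{(\alpha_0+\delta)s^2}\qquad(s\ge0).$$
Take $\delta$ small and apply \eqref{Moser}, in each sector, to a multiple of $(G_k(|u|)-G_k(1))_+$. We find $r>1$ such that $F$ and $f$ are bounded in $L^r(\{|u|>1\})$, uniformly in large $k$. By \eqref{Phi2} and \eqref{locmax}, $\|u\|_\infty\le C$. For $k>C$, the function $u$ solves \eqref{Ch}.
\end{proof}

\section{The bound on radial solutions: Proof of Theorem \ref{T2}\,\textup{ii)}}\label{S7}

Assume $(\Theta_b)$. By $(f_1)$, $\Theta$ is then bounded on all of $(0,\infty)$. From $(\ln\sqrt g)'=1/(s+\Theta)$ we get
\begin{equation}\label{gb}
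g(s)=\alpha_0s^2+O(s),\qquad g'(s)=2\alpha_0s+O(1)\qquad(s\ge1).
\end{equation}
Also $g'(s)\ge c(1+s)$ for all $s>0$.

Let $u\not\equiv0$ be a radial solution. By uniqueness for the initial value problem its value $a$ at the origin is nonzero, and we may assume $a>0$. As in the local theory \cite{AP,AY2}, we use the variable $t=\ln|x|$. Primes on $u$, $\Phi$ and the functions below denote $t$-derivatives, and integrals are in $t$. Put
$$\sigma=\e^{2t}F(u),\qquad\rho=\Phi\sigma,\qquad m=-\Phi'=2\pi\int_{-\infty}^t\sigma,\qquad Q=\int_{-\infty}^t\rho .$$
We have $u''=-\e^{2t}\Phi f(u)$, and differentiation shows that
\begin{equation}\label{P}
P:=\tfrac12u'^2+\tfrac1{4\pi}m^2+\rho=2Q,\qquad\int_{-\infty}^tm^2=2\pi Q-\Phi m .
\end{equation}
The function $\Phi$ is concave and decreasing. It is positive somewhere because $D>0$, and Newton's theorem gives $\Phi\le-Mt$. So it has a unique zero $t_0$, and $t_0\le0$. For $t\ge t_0$ we have $(uu')'\ge u'^2$, and $u\to0$ as $t\to\infty$. Therefore
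\begin{equation}\label{tail}
\int_{t_0}^\infty u'^2\le|u(t_0)u'(t_0)| .
\end{equation}
Since $\cI(u)\le\pi\int_\R u'^2$, it suffices to bound this last integral by a constant depending only on $f$.

Let $t_1$ be the first zero of $u$ if there is one before $t_0$, and let $t_1=t_0$ otherwise. On $(-\infty,t_1]$ the function $\xi=-u'=\int_{-\infty}^t\rho\,g'(u)$ is increasing. We have $\xi\ge c(1+u)Q$ and $\xi^2\le4Q$, so
\begin{equation}\label{xi}
\xi\le\frac C{1+u},\qquad Q\le\frac C{(1+u)^2}\qquad(t\le t_1).
\end{equation}
For a constant $b>0$, use $ug'=2g-\Theta g'$ and $4t+2g(u)=2\ln(\rho/\Phi)$ to compute
$$\big((2t+\ln b)P+u\xi\big)'=\frac{m^2}{2\pi}+2\rho+2\rho\ln\frac{b\rho}\Phi-\rho\,g'(u)\Theta(u).$$
Integrating, and using \eqref{P} and the boundedness of $\Theta$, we obtain
\begin{equation}\label{key}
\Big|(2t+\ln b)P+u\xi-2\int_{-\infty}^t\rho\ln\frac{b\rho}\Phi\Big|\le C\xi\qquad(t\le t_1).
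\end{equation}

\smallskip
\noindent\textbf{Step 1.} $\int_{-\infty}^{t_1}\xi^2\le C$.

This integral equals $\int\xi\dd u$. By \eqref{xi}, we may assume that $a$ is large and that $u$ reaches the values $a/2$ and $a/4$ before $t_1$, at times $\bar t$ and $\hat t$.

First we show that $\xi(\bar t)\ge c/a$. Otherwise $g'(u)\xi\le1$, and so $\sigma'\ge\sigma$, on $(-\infty,\bar t]$. For $t\le\bar t-2$ we then have $\sigma(t)\le\e^{t-\bar t+2}\sigma(\bar t-2)$, and concavity gives $\Phi(t)\le(\bar t-t)\Phi(\bar t-1)$. As $g'(u)\asymp a$ on $(-\infty,\bar t]$,
$$\frac a2=\int_{-\infty}^{\bar t}(\bar t-t)\rho\,g'(u)\le2\xi(\bar t)+Ca\,\Phi(\bar t-1)\sigma(\bar t-2)\le2\xi(\bar t)+C\int_{\bar t-2}^{\bar t-1}\rho\,g'(u)\le C .$$
This is impossible for large $a$. So $\xi(\bar t)\ge c/a$, and $Q(\bar t)\ge c/a^2$.

Next, for $t<t_1$, take $b=\Phi(t)$ in \eqref{key}. Before time $t$ we have $\Phi\ge b$ and $\rho\le P(t)$. Since $2t+\ln\Phi=\ln\rho-g(u)$, we get
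$$u\xi-g(u)P\le P\ln(P/\rho)+C\xi .$$
Put $S(t)=\int_{-\infty}^t\rho(s)\,(u(s)-u(t))\dd s$. For $u\ge1$, \eqref{gb} gives
$$u\xi-g(u)P\ge2\alpha_0uS-CuP,\qquad\xi\le C(S+uP).$$
So there is a constant $s_1$ such that
\begin{equation}\label{tiny}
\ln(P/\rho)\ge u\,(\alpha_0S/P-C)\qquad\text{while }u\ge s_1 .
\end{equation}

For $t\ge\hat t$ we have $S\ge\frac a4Q(\bar t)\ge c/a$. By \eqref{xi}, $Q(\hat t)\le C_1/a^2$ for some constant $C_1$. As long as $Q\le2C_1/a^2$ and $u\ge s_1$, inequality \eqref{tiny} gives $Q'/Q\le2\e^{-ca}$. This phase lasts at most $a/\xi(\bar t)\le Ca^2$. For large $a$, therefore, $Q$ cannot reach $2C_1/a^2$ while $u\ge s_1$. So $\xi\le2\sqrt Q\le C/a$ while $u\ge s_1$. Together with \eqref{xi}, this proves Step 1.

If $t_1=t_0$, the theorem now follows from \eqref{tail} and \eqref{xi}. Suppose from now on that $t_1<t_0$, so that $u(t_1)=0$ and $P_1:=P(t_1)\le C$. On $(-\infty,t_0]$ we have $P'=2\rho\le2P$. Hence, if $t_1\ge t_0-1$, then $P$, $u'$ and $u$ are bounded on $[t_1,t_0]$, and \eqref{tail} again concludes.

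It remains to treat the case $t_1<t^*:=t_0-1$. By concavity, $m\le\Phi$ on $(-\infty,t^*]$. On this interval the function $\theta=t+\frac12\ln\Phi$ thus satisfies
$$\tfrac12\le\theta'\le1,\qquad u''=-\e^{2\theta}f(u).$$

\smallskip
\noindent\textbf{Step 2.} $\theta(t_1)\ge-C/\sqrt{P_1}$.

Put $Q_1=P_1/2$ and $\Delta(t)=1+t_1-t$. For $t\le t_1$, concavity gives $\Phi\le\Phi(t_1)\Delta$. By \eqref{P} and Step 1,
$$\int_{-\infty}^{t_1}\rho\,\Delta=Q_1+\frac12\int_{-\infty}^{t_1}P\le C .$$
So $\int_{-\infty}^{t_1}\rho\ln\Delta\le Q_1\ln(C/Q_1)$ by Jensen's inequality. The function $\psi=Q_1\Delta^{-2}$ has the same integral as $\rho$ on $(-\infty,t_1)$, so $\int_{-\infty}^{t_1}\rho\ln(\rho/\psi)\ge0$. Now \eqref{key}, with $t=t_1$ and $b=\Phi(t_1)$, yields
$$2\theta(t_1)P_1\ge2Q_1\ln Q_1-6\int_{-\infty}^{t_1}\rho\ln\Delta-C\xi(t_1)\ge-C\sqrt{P_1}.$$

\smallskip
\noindent\textbf{Step 3.} \emph{The remaining nodal regions.}

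For a constant $K\ge0$ to be chosen, let $t_2$ be the first time in $[t_1,t^*]$ at which $\theta\ge-K$. If there is none, let $t_2=t^*$. By Step 2, $\sqrt{2P_1}\,(t_2-t_1)\le C_2$, with $C_2$ independent of $K$.

Put $b_0=C_2+2$ and fix $K$ such that $f(b_0)\e^{-2K}\le1$. On $[t_1,t_2]$, as long as $|u|\le b_0$,
$$|u'|\le\sqrt{2P_1}+f(b_0)\int_{t_1}^t\e^{2\theta},\qquad|u|\le C_2+f(b_0)\e^{-2K}<b_0 .$$
So these bounds hold on all of $[t_1,t_2]$. They give $|u|+|u'|\le C$ there, and $\int_{t_1}^{t_2}u'^2\le C$.

If $t_2<t^*$, then $\theta(t_2)\ge-K$. So $H=\frac12\e^{-2\theta}u'^2+F(u)$ is at most $C$ at $t_2$. Since $H'=-\theta'\e^{-2\theta}u'^2\le0$, we have $|u|\le C$ and $u'^2\le C\e^{2\theta}$ on $[t_2,t^*]$.

In either case $|u|\le C$ on $[t_1,t^*]$, and $t^*<0$. Hence $m(t^*)\le m(t_1)+C\le C$, and $P(t^*)\le C+C\Phi(t^*)$. On the other hand,
$$\Phi(t^*)\le m(t_0)\le\sqrt{4\pi P(t_0)}\le\e\sqrt{4\pi P(t^*)} .$$
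Therefore $\Phi(t^*)$ and $P(t^*)$ are bounded, and $\int_{t_2}^{t^*}u'^2\le C\e^{2\theta(t^*)}\le C$. Finally, $P$, $u'$ and $u$ are bounded on $[t^*,t_0]$, and \eqref{tail} completes the proof. \qed

\section{Back to the system: Proof of Corollary \ref{Cor}}\label{S8}

If $u$ solves \eqref{Ch}, then $F(u)$ is bounded and belongs to $L^1(\omega\dd x)$. So $\Phi_u\in C^1(\R^2)$ grows at most logarithmically, and $(u,\Phi_u)$ solves \eqref{SP} in the sense of distributions. It remains to check the hypotheses for the model nonlinearity.

Write $f=\e^h$ for $s>0$, where $h=s^2+s^q+(p-1)\ln s+\ln\lambda$. Two integrations by parts give
$$\frac Ff=\frac1{h'}+\frac{h''}{h'^3}+O(s^{-5})\qquad\text{as }s\to\infty .$$
This yields $(f_c)$ with $\alpha_0=1$, as well as $(f_3)$ and $(f_4)$. Condition $(f_1)$ is clear. Condition $(f_2)$ holds because $Ff'/f^2$ is continuous and positive, with limit $(p-1)/p$ at $0$ and limit $1$ at infinity.

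Since $g=h+O(\ln s)$,
\begin{align*}
\Theta'&=1+2g\Big(1-\frac{Ff'}{f^2}\Big)=1-\frac{2hh''}{h'^2}+O(s^{-2}\ln s)\\
&=\tfrac12(q-1)(2-q)s^{q-2}+O(s^{2q-4}+s^{-2}\ln s).
\end{align*}
For $1<q<2$ this is eventually positive and not integrable at infinity, so $(\Theta_\infty)$ holds. For $0\le q\le1$ it is integrable at infinity, so $(\Theta_b)$ holds. The corollary now follows from Theorems \ref{T1}, \ref{T2} and \ref{T3}. \qed

\end{document}
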